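\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\def\x{{\boldsymbol x}}
\def\W{{\boldsymbol W}}
\def\X{{\boldsymbol X}}
\def\La{{\boldsymbol\Lambda}}
\def\hLa{{\hat{\boldsymbol\Lambda}}}
\DeclareMathOperator{\tr}{tr}

\title{Crandall-Lions Viscosity Solutions for the Path-Dependent\\
Heat Equation: a Short Proof of Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

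\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the comparison theorem of Cosso and
Russo for Crandall-Lions viscosity solutions of the path-dependent heat
equation. The hypotheses are the original ones: the terminal condition is
bounded and continuous, sub- and supersolutions are semicontinuous and bounded
on one side, and test functions must touch globally. The proof rests on one
explicit smooth supersolution, a cubic polynomial in a Gaussian average and its
running minimum, which is small only near a compact set of paths. It produces
the maximum points required by the definition of viscosity solution, and it also
absorbs the error made in smoothing the terminal condition. No gauge-type
function is needed. We also prove existence, without the functional It\^o
formula.
\end{abstract}

\section{Introduction}

Given a bounded and continuous function $\xi$ on the Banach space
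$C([0,T];\R^d)$, we consider the path-dependent heat equation
\begin{equation}\label{PPDE}
\begin{cases}
\partial_t^H v(t,\x)+\frac12\tr\big[\partial_{\x\x}^V v(t,\x)\big]=0,
 \qquad &(t,\x)\in[0,T)\times C([0,T];\R^d),\\[1mm]
v(T,\x)=\xi(\x), &\x\in C([0,T];\R^d).
\end{cases}
\end{equation}
Here $\partial_t^H$ and $\partial_{\x\x}^V$ are the horizontal and vertical
derivatives of functional It\^o calculus \cite{Dupire,CF}. If $\W$ is a
$d$-dimensional Brownian motion, the candidate solution is
\begin{equation}\label{v}
v(t,\x):=\E\big[\xi(\W^{t,\x})\big],\qquad
\W^{t,\x}:=\x(\cdot\wedge t)+\W_{\cdot\vee t}-\W_t .
\end{equation}

In general $v$ is not smooth, and several weak formulations of \eqref{PPDE} are
available. In that of Ekren, Keller, Touzi and Zhang \cite{EKTZ}, test functions
are tangent in expectation. Cosso and Russo \cite{CR} keep the pointwise
tangency of Crandall and Lions. Their main result, Theorem 4.2 in \cite{CR},
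states that a subsolution bounded from above lies below every supersolution
bounded from below. Following Lions \cite{L83,L88}, they compare both functions
with smooth approximations of $v$, obtained from Fej\'er sums. As the state
space is not locally compact, maximum points are produced by a variational
principle of Borwein-Preiss type \cite{BP}. This calls for a smooth gauge-type
function, that is, a smooth substitute for the distance. Its construction, by
two mollifications of the supremum norm, is the longest part of \cite{CR}.

Zhou \cite{Zhou} later found a much simpler, explicit gauge-type function, and
combined it with a path-dependent Crandall-Ishii lemma to treat
Hamilton-Jacobi-Bellman equations. Cosso, Gozzi, Rosestolato and Russo
\cite{CGRR} combined the same function with the method of Lions and with
regularity results for parabolic equations. Both papers assume a Lipschitz
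terminal condition. Moreover, they use the gauge-type function only from the
time of its centre onwards, where it is smooth, whereas a test function in the
sense of \cite{CR} must be smooth, and must touch, at earlier times as well.
Related penalizations are used, with other notions of solution, in \cite{ZTZ}
and, for first-order equations, in \cite{Gom}.

In the present paper we prove the theorem of \cite{CR} under its original
hypotheses and definition. We also compare with $v$, so we face the same two
issues: a supremum need not be attained, and smooth cylinder functions do not
approximate $\xi$ uniformly. Both would disappear on a compact set of paths. It
is therefore enough to penalize the distance from a compact set, and there is no
need to smooth the distance from a point. Our penalization is
\begin{equation}\label{Phi}
\Phi=1-U^3+(U-m)^3,\qquad m(t,\x):=\inf_{s\le t}U(s,\x),
\end{equation}
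where $U(t,\x)$ is a smoothed version of the probability that all increments of
$\W^{t,\x}$ along a fine grid are small. The map $\Phi$ is a smooth
supersolution on the whole space, its derivatives are bounded independently of
the grid, and it is small only near a bounded set of polygonal paths. A series
of such maps settles the first issue. A single one, added to a cylinder
solution, settles the second. Since supersolutions are added in both cases, no
error term appears in the equation.

Several ideas are borrowed. The smoothness of cylinder solutions is known, see
\cite[Theorem 3.2]{CR14} and \cite[Lemma D.1]{CR}. Cubing the gap between a
running extremum and the current value, in order to gain vertical regularity, is
Zhou's device \cite{Zhou}. Functions of a martingale and its running extremum
are a classical tool, notably for maximal inequalities, see \cite{AY,ABPST}. Our
variational principle is an instance of the perturbation scheme of
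\cite{BP,DGZ}, in the variant of Ivanov, Topalova and Zlateva which aims at
compactness of optimizing sequences, see \cite[Section 2]{TZ} and the references
therein. What we add is the supersolution \eqref{Phi} and its double use. No
result of these papers is assumed: the proofs use only elementary analysis and
standard facts on Brownian motion.

Section \ref{S:Deriv} recalls the pathwise derivatives. In Section \ref{S:Var}
we construct $\Phi$ and deduce the variational principle. Section \ref{S:Visc}
contains existence (Theorem \ref{T:Existence}), comparison (Theorem
\ref{T:Comparison}) and uniqueness (Corollary \ref{C:Uniqueness}). Three
elementary lemmas are proved in Appendices \ref{AppA} and \ref{AppB}.

\section{Pathwise derivatives}\label{S:Deriv}

\subsection{Maps on c\`adl\`ag and continuous paths}

The framework is that of \cite{CR}. Let $D([0,T];\R^d)$ be the space of
c\`adl\`ag paths with the supremum norm $\|\cdot\|_\infty$. We endow
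$\hLa:=[0,T]\times D([0,T];\R^d)$ and its subset
$\La:=[0,T]\times C([0,T];\R^d)$ with the pseudometric
\[
d_\infty\big((t,\x),(t',\x')\big):=
|t-t'|+\|\x(\cdot\wedge t)-\x'(\cdot\wedge t')\|_\infty .
\]
A semicontinuous map on either space depends only on $t$ and
$\x(\cdot\wedge t)$. The modulus of continuity of a path $\x$ is denoted by
$\omega_\x$, and points of $\R^d$ are identified with constant paths.

\begin{defn}
Let $\varphi\colon\hLa\to\R$ be continuous. Its \textbf{horizontal derivative}
is
\[
\partial_t^H\varphi(t,\x):=\lim_{\delta\to0^+}
\frac{\varphi(t+\delta,\x(\cdot\wedge t))-\varphi(t,\x)}{\delta}\quad(t<T),
\qquad
\partial_t^H\varphi(T,\x):=\lim_{t\to T^-}\partial_t^H\varphi(t,\x).
\]
Its \textbf{vertical derivatives}
$\partial_\x^V\varphi=(\partial^V_{x_i}\varphi)_i$ and
$\partial_{\x\x}^V\varphi=(\partial^V_{x_ix_j}\varphi)_{i,j}$ at $(t,\x)$ are
the first and second partial derivatives at $z=0$ of
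$\R^d\ni z\mapsto\varphi(t,\x+z1_{[t,T]})$. We write
$\varphi\in C^{1,2}(\hLa)$ if all these derivatives exist and are continuous on
$\hLa$, and in that case we set
\[
\cL\varphi:=\partial_t^H\varphi+\tfrac12\tr\big[\partial_{\x\x}^V\varphi\big].
\]
\end{defn}

\subsection{Smooth supersolutions}

Let $\|\varphi\|_{1,2}$ be the largest of the supremum norms of $\varphi$,
$\partial_t^H\varphi$, $\partial^V_{x_i}\varphi$, $\partial^V_{x_ix_j}\varphi$.

\begin{defn}
A map $\varphi\in C^{1,2}(\hLa)$ with $\|\varphi\|_{1,2}<\infty$ is called a
\textbf{smooth supersolution} if $\cL\varphi\le0$ for $t<T$, and a
\textbf{smooth solution} if $\cL\varphi=0$ for $t<T$.
\end{defn}

\begin{rem}\label{R:Calculus}
(i) The horizontal derivative need only be computed for $t<T$. Indeed, suppose
that it agrees there with a map $F$ continuous on $\hLa$. Let
$J\colon\hLa\to\hLa$ fix the points with $t<T$ and, when $t=T$, replace $\x(T)$
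by $\x(T-)$. Then $J$ is $1$-Lipschitz, and $\partial_t^H\varphi=F\circ J$
exists and is continuous on $\hLa$.

(ii) A continuous function of a real variable with a continuous right derivative
is $C^1$. So the pathwise derivatives of a map in $C^{1,2}(\hLa)$ are ordinary
derivatives along horizontal and vertical lines, and a series with
$\sum_n\|\varphi_n\|_{1,2}<\infty$ can be differentiated term by term. If its
terms are smooth supersolutions, so is its sum.
\end{rem}

\section{Smooth variational principle on \texorpdfstring{$\La$}{Lambda}}
\label{S:Var}

We first choose coordinates. Fix an integer $N\ge1$ and let $h:=T/N$. Point
evaluations at past times are not smooth, so we use increments of local
averages. For $(t,\x)\in\hLa$ and $k=0,\dots,N$, set
\[
A_k(t,\x):=\frac1h\int_{kh}^{(k+1)h}\x(s\wedge t)\,ds,\qquad
Y_k:=A_k-A_{k-1},\qquad\text{with }A_{-1}:=0 .
\]
The map $Y=(Y_0,\dots,Y_N)$ is linear in $\x$ and takes values in
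$(\R^d)^{N+1}$, which we endow with the norm $|y|_\infty:=\max_k|y_k|$. Notice
that $Y(t,a)=(a,0,\dots,0)$ for a constant path $a$. Given
$y\in(\R^d)^{N+1}$, let $\pi y$ be the path which equals $y_0+\dots+y_k$ at time
$kh$, $k=0,\dots,N$, and is affine in between. The dependence of $h$, $Y$, $\pi$
on $N$ is omitted.

The vector $Y(t,\x)$ does not see a thin spike of $\x$. However, the path
stopped at the top of the spike has a large increment. For this reason the
history of $Y$ controls the supremum norm.

\begin{lem}\label{L:Polygon}
For every $(t,\x)\in\La$ and $a\in\R^d$,
\begin{align}
|Y(t,\x-\x(0))|_\infty&\le\omega_\x(h),\label{Ysmall}\\
\|\x(\cdot\wedge t)-\pi Y(t,\x)\|_\infty
 &\le4\sup_{s\le t}|Y(s,\x-a)|_\infty .\label{Polygon}
\end{align}
\end{lem}
\begin{proof}
See Appendix \ref{AppA}.
\end{proof}

Functions of $Y$ generate smooth solutions, with bounds that do not involve $N$.

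\begin{lem}\label{L:Cylinder}
Let $g\colon(\R^d)^{N+1}\to\R$ be smooth and bounded together with all its
derivatives. Let $K$ be a bound for $g$ and for each of its partial derivatives
of order one and two. Then $U(t,\x):=\E[g(Y(T,\W^{t,\x}))]$ is a smooth
solution, it is Lipschitz on $\hLa$, and $\|U\|_{1,2}\le dK$.
\end{lem}
\begin{proof}
See Appendix \ref{AppA}.
\end{proof}

The next lemma turns a smooth solution into a smooth supersolution which records
its history.

\begin{lem}\label{L:RunningMin}
Let $U\colon\hLa\to[0,1]$ be a Lipschitz smooth solution, and define $m$ and
$\Phi$ by \eqref{Phi}. Then $\Phi$ is a smooth supersolution, its pathwise
derivatives are obtained by treating $m$ as a constant, and
\begin{equation}\label{Sandwich}
(1-m)^3\le\Phi\le1-m^3 .
\end{equation}
\end{lem}
\begin{proof}
See Appendix \ref{AppB}.
\end{proof}

We can now construct the penalization.

\begin{prop}\label{P:Barrier}
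Let $(t_0,\x_0)\in\La$ and $\eps\in(0,1]$. There exist smooth supersolutions
$\Phi_N\colon\hLa\to[0,1]$, $N\ge1$, with the following properties.
\begin{enumerate}[\upshape 1)]
\item $\|\Phi_N\|_{1,2}\le C\eps^{-4}$, where $C$ depends only on $d$.
\item $\Phi_N(t_0,\x_0)\to0$ as $N\to\infty$.
\item If $(t,\x)\in\La$ and $\Phi_N(t,\x)<\frac18$, then
\[
\|\x(\cdot\wedge t)-\pi Y(t,\x)\|_\infty\le4\eps
\qquad\text{and}\qquad |Y(t,\x)|_\infty\le|\x_0(0)|+1 .
\]
In particular, $\x(\cdot\wedge t)$ lies within $4\eps$ of a compact subset of
$C([0,T];\R^d)$ which does not depend on $(t,\x)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a smooth $\beta\colon\R^d\to[0,1]$ with $\beta(z)=1$ for $|z|\le\frac12$ and
$\beta(z)=0$ for $|z|\ge1$. Set $a:=\x_0(0)$ and
\[
U(t,\x):=\E\bigg[\prod_{k=0}^N
\beta\Big(\frac{Y_k(T,\W^{t,\x}-a)}{\eps}\Big)\bigg].
\]
A partial derivative of order at most two of $\prod_k\beta(y_k/\eps)$ affects at
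most two factors, and subtracting $a$ only translates $y_0$. Hence Lemma
\ref{L:Cylinder} applies with $K=C'\eps^{-2}$, where $C'$ depends only on
$\beta$. Let $\Phi_N$ be the map \eqref{Phi} built from $U$. By Lemma
\ref{L:RunningMin} it is a smooth supersolution with values in $[0,1]$, and
item 1) holds.

For every $s$, the path $\W^{s,\x_0}$ starts at $a$ and has modulus of
continuity at most $\omega_{\x_0}+\omega_\W$. By \eqref{Ysmall},
\[
m(t_0,\x_0)\ge\P\big(\omega_{\x_0}(h)+\omega_\W(h)\le\eps/2\big)
\longrightarrow1\qquad\text{as }N\to\infty,
\]
and item 2) follows from \eqref{Sandwich}.

Finally, let $\Phi_N(t,\x)<\frac18$. By \eqref{Sandwich}, $U(s,\x)>\frac12$ for
all $s\le t$. Fix such an $s$ and an index $k$. By linearity,
$Y_k(T,\W^{s,\x}-a)=z+Z$, where $z:=Y_k(s,\x-a)$ and $Z$ has a symmetric law. If
$|z|\ge\eps$, then one of $|z+Z|$ and $|z-Z|$ is at least $\eps$. The $k$-th
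factor then vanishes with probability at least $\frac12$, which contradicts
$U(s,\x)>\frac12$. Therefore $|Y(s,\x-a)|_\infty<\eps$ for all $s\le t$, and
item 3) follows from \eqref{Polygon}.
\end{proof}

\begin{thm}[Smooth variational principle on $\La$]\label{T:Var}
Let $G\colon\La\to\R$ be upper semicontinuous and bounded from above, and let
$\delta>0$. There exists a smooth supersolution $\varphi$, with
$0\le\varphi\le\delta$, such that $G-\varphi$ attains its supremum over $\La$.
\end{thm}
\begin{proof}
\textsc{Step I.} \emph{Construction of $\varphi$.} Let $c_n:=33^{-n}\delta$, so
that $\sum_{j>n}c_j=c_n/32$, and let $G_0:=G$. Given $G_{n-1}$, choose
$(t_n,\x_n)\in\La$ with $G_{n-1}(t_n,\x_n)\ge\sup G_{n-1}-c_n/32$. Apply
Proposition \ref{P:Barrier} at this point with $\eps=1/n$, and let $\Psi_n$ be
one of the maps $\Phi_N$ for which $\Psi_n(t_n,\x_n)\le1/32$. Set
\[
G_n:=G_{n-1}-c_n\Psi_n,\qquad\qquad\varphi:=\sum_{n\ge1}c_n\Psi_n .
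\]
Then $0\le\varphi\le\delta$. Since $\sum_nc_nn^4<\infty$, item 1) of the
proposition and Remark \ref{R:Calculus}-(ii) show that $\varphi$ is a smooth
supersolution.

\smallskip\noindent
\textsc{Step II.} \emph{Compactness of maximizing sequences.} For every $n$ we
have
\[
\sup(G-\varphi)\ge(G-\varphi)(t_n,\x_n)\ge\sup G_{n-1}-\tfrac3{32}c_n,
\qquad
G-\varphi\le\sup G_{n-1}-c_n\Psi_n .
\]
So a maximizing sequence $(t'_j,\x'_j)$ for $G-\varphi$ satisfies
$\Psi_n(t'_j,\x'_j)<\frac18$ for all large $j$. By item 3), all but finitely
many of the paths $\x'_j(\cdot\wedge t'_j)$ lie within $4/n$ of a compact set.
As $n$ is arbitrary, these paths form a totally bounded set. Along a subsequence
they converge uniformly to some $\bar\x$, and $t'_j\to\bar t$. The path $\bar\x$
is constant on $[\bar t,T]$, so $(t'_j,\x'_j)\to(\bar t,\bar\x)$ in $\La$. By
upper semicontinuity, $(\bar t,\bar\x)$ is a maximum point.
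\end{proof}

\section{Crandall-Lions viscosity solutions}\label{S:Visc}

\subsection{Viscosity solutions}

A \emph{test function} is a map $\varphi\in C^{1,2}(\hLa)$ which, together with
its pathwise derivatives, has polynomial growth on $\La$. The following is
Definition 4.2 in \cite{CR}, written for equation \eqref{PPDE}.

\begin{defn}\label{D:Visc}
An upper semicontinuous map $u\colon\La\to\R$ is a \textbf{viscosity
subsolution} of \eqref{PPDE} if:
\begin{itemize}
\item $u(T,\cdot)\le\xi$;
\item $\cL\varphi(t,\x)\ge0$ whenever $\varphi$ is a test function and
$u-\varphi$ attains its supremum over $\La$ at a point $(t,\x)$ with $t<T$.
\end{itemize}
A map $w$ is a \textbf{viscosity supersolution} if $-w$ is a viscosity
subsolution for the terminal condition $-\xi$. A \textbf{viscosity solution} is
a map with both properties.
\end{defn}

\noindent Throughout this section we work under the following assumption.

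\medskip\noindent
\textbf{(A)} \emph{$\xi$ is continuous on $C([0,T];\R^d)$ and
$M:=\sup|\xi|<\infty$.}

\subsection{Existence}

The next result, Theorem 4.1 in \cite{CR}, is not used in the proof of
comparison. We include a direct proof in order to keep Corollary
\ref{C:Uniqueness} self-contained.

\begin{thm}\label{T:Existence}
Under Assumption {\bf(A)}, the map $v$ in \eqref{v} is a bounded and continuous
viscosity solution of \eqref{PPDE}.
\end{thm}
\begin{proof}
Clearly $|v|\le M$. Continuity follows by dominated convergence from
\[
\|\W^{t,\x}-\W^{t',\x'}\|_\infty\le
\|\x(\cdot\wedge t)-\x'(\cdot\wedge t')\|_\infty+\omega_\W(|t-t'|).
\]
By symmetry, it remains to check the subsolution property. Suppose that a test
function satisfies $v\le\varphi$ on $\La$, with equality at $(t,\x)$, $t<T$, and
that $\cL\varphi(t,\x)<0$. By continuity, there exist $r\in(0,T-t)$, $b\in\R$
and a symmetric matrix $Q$, with $b+\frac12\tr Q<0$, such that on the closed
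ball of $\hLa$ with centre $(t,\x)$ and radius $2r$ the maps $\varphi$ and
$\partial_\x^V\varphi$ are bounded, $\partial_t^H\varphi\le b$, and
$\partial^V_{\x\x}\varphi\le Q$.

Let $\tau:=(t+r)\wedge\inf\{s\ge t\colon|\W_s-\W_t|\ge r\}$. Given $n\ge1$, set
\[
\tau_j:=\tau\wedge(t+jr/n),\qquad
\Delta_j:=\W_{\tau_{j+1}}-\W_{\tau_j},\qquad
\X^{n,j}:=\x(\cdot\wedge t)+\sum_{0\le i<j}\Delta_i1_{[\tau_i,T]} .
\]
These paths jump only at the deterministic times $t+ir/n$, so no measurability
issue arises. We move vertically from $(\tau_j,\X^{n,j})$ to
$(\tau_j,\X^{n,j+1})$ and then horizontally to $(\tau_{j+1},\X^{n,j+1})$. Both
moves stay in the ball, so Taylor's formula gives
\[
\varphi(\tau_{j+1},\X^{n,j+1})-\varphi(\tau_j,\X^{n,j})\le
\langle\partial_\x^V\varphi(\tau_j,\X^{n,j}),\Delta_j\rangle
+\tfrac12\langle Q\Delta_j,\Delta_j\rangle+b(\tau_{j+1}-\tau_j).
\]
The gradient on the right is bounded and known at time $\tau_j$. Summing over
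$j<n$ and using optional stopping, we obtain
\[
\E[\varphi(\tau,\X^{n,n})]-\varphi(t,\x)\le
\big(b+\tfrac12\tr Q\big)\,\E[\tau-t]<0 .
\]
As $n\to\infty$, $\X^{n,n}$ converges uniformly to
$\W^{t,\x}_{\cdot\wedge\tau}$. By dominated convergence,
\[
\E[v(\tau,\W^{t,\x})]\le\E[\varphi(\tau,\W^{t,\x})]<\varphi(t,\x)=v(t,\x).
\]
This is impossible, since the left-hand side equals $v(t,\x)$ by the strong
Markov property.
\end{proof}

\subsection{Comparison theorem and uniqueness}

\begin{thm}\label{T:Comparison}
Under Assumption {\bf(A)}, let $u$ be a viscosity subsolution and $w$ a
viscosity supersolution of \eqref{PPDE}, with $\sup u<+\infty$ and
$\inf w>-\infty$. Then $u\le v\le w$ on $\La$.
\end{thm}
\begin{proof}
It suffices to prove $u\le v$, since this applies also to $-w$ and $-\xi$.

\smallskip\noindent
\textsc{Step I.} \emph{If $\psi$ is a smooth supersolution and
$\psi(T,\cdot)\ge\xi$ on $C([0,T];\R^d)$, then $u\le\psi$ on $\La$.} Given
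$\delta>0$, let $\varphi$ be provided by Theorem \ref{T:Var} for
$G=u-\psi-\delta(T-t)$. The test function $\chi:=\psi+\delta(T-t)+\varphi$
satisfies $\cL\chi\le-\delta$ for $t<T$, and $u-\chi$ attains its supremum over
$\La$. By Definition \ref{D:Visc}, this can only happen at time $T$, where
$u-\chi\le0$. Hence $u\le\chi\le\psi+\delta(T+1)$ on $\La$, and we let
$\delta\to0$.

\smallskip\noindent
\textsc{Step II.} \emph{Choice of $\psi$.} Fix $(t_0,\x_0)\in\La$ and
$\eps\in(0,1]$, and let $\Phi_N$ be as in Proposition \ref{P:Barrier}. For $r>0$
set
\[
\xi_r(\x):=\sup\big\{\xi(\x')\colon\|\x'-\x\|_\infty<r\big\}.
\]
This function is lower semicontinuous, hence Borel, and bounded by $M$. Let
$g_N$ be the convolution of $\xi_{6\eps}\circ\pi$ with a smooth probability
density on $(\R^d)^{N+1}$ supported in the compact neighbourhood
$\{y\colon\|\pi y\|_\infty\le\eps\}$ of the origin. Then
\begin{equation}\label{gN}
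\xi_{5\eps}\circ\pi\le g_N\le\xi_{7\eps}\circ\pi ,
\end{equation}
and, by Lemma \ref{L:Cylinder},
\[
\psi_N(t,\x):=\E\big[g_N(Y(T,\W^{t,\x}))\big]+16M\,\Phi_N(t,\x)
\]
is a smooth supersolution. Let $\x$ be a continuous path. If
$\Phi_N(T,\x)\ge\frac18$, then $\psi_N(T,\x)\ge-M+2M\ge\xi(\x)$. Otherwise
$\|\x-\pi Y(T,\x)\|_\infty\le4\eps$ by item 3) of Proposition \ref{P:Barrier},
and \eqref{gN} gives $\psi_N(T,\x)\ge g_N(Y(T,\x))\ge\xi(\x)$. Thus
$\psi_N(T,\cdot)\ge\xi$.

\smallskip\noindent
\textsc{Step III.} \emph{Conclusion.} Write $\X:=\W^{t_0,\x_0}$. By the previous
steps and \eqref{gN},
\[
u(t_0,\x_0)\le\E\big[\xi_{7\eps}(\pi Y(T,\X))\big]+16M\,\Phi_N(t_0,\x_0).
\]
As $N\to\infty$ the last term vanishes, while
$\|\X-\pi Y(T,\X)\|_\infty\le4\omega_\X(h)\to0$ by Lemma \ref{L:Polygon}.
Fatou's lemma yields $u(t_0,\x_0)\le\E[\xi_{8\eps}(\X)]$. As $\eps\to0$,
$\xi_{8\eps}$ decreases to $\xi$, and we conclude that
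$u(t_0,\x_0)\le v(t_0,\x_0)$.
\end{proof}

\begin{cor}\label{C:Uniqueness}
Under Assumption {\bf(A)}, $v$ is the only bounded and continuous viscosity
solution of \eqref{PPDE}.
\end{cor}
\begin{proof}
Combine Theorems \ref{T:Existence} and \ref{T:Comparison}.
\end{proof}

\begin{rem}
The inequality $u\le v$ requires only that $\xi$ be bounded and upper
semicontinuous, and it uses only test functions with
$\|\varphi\|_{1,2}<\infty$.
\end{rem}

\begin{rem}
The two uses of Proposition \ref{P:Barrier} also bypass two gaps in the arXiv
text of \cite{CR}.

(i) The map $\hat\chi_\infty^{(t_0,\x_0)}$ of Lemma 3.2 there is not vertically
differentiable everywhere. Take $d=1$, $(t_0,\x_0)=(0,0)$, $0<t<T$ and
$\x(s)=(s/t)\wedge1$. For $|z|<1$, its value at $(t,\x+z1_{[t,T]})$ is
\[
\frac{H(z)-\E|Z|}{1+H(z)},\qquad
H(z):=\E\big[\max\{1+z^+,|1+z-Z|\}\big],
\]
with $Z$ standard normal. The one-sided derivatives of $H$ at $0$ differ by
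$\P(|1-Z|<1)>0$.

(ii) In Step IV of the proof of Theorem 4.2 there, a maximum at time $T$ is
excluded by letting $\eps\to0$, although $\eps$ is a number fixed in Step II.
In our proof the error at time $T$ is absorbed by the term $16M\Phi_N$.
\end{rem}

\appendix

\section{Cylindrical approximation}\label{AppA}

\begin{proof}[Proof of Lemma \ref{L:Polygon}]
Each $Y_k(t,\x-\x(0))$ is an average of increments of $\x$ over intervals of
length at most $h$. This gives \eqref{Ysmall}.

The left-hand side of \eqref{Polygon} does not change when a constant is added
to $\x$, so we may take $a=0$. Let $s=(k+\theta)h$ with $0\le k<N$ and
$\theta\in[0,1]$, and put $r:=s\wedge t$. Since $r\le(k+1)h$, we have
$\x(r)=A_{k+1}(r,\x)$. Since $s\ge kh$, we have $A_{k-1}(r,\x)=A_{k-1}(t,\x)$.
Therefore
\begin{align*}
\x(s\wedge t)&=A_{k-1}(t,\x)+Y_k(r,\x)+Y_{k+1}(r,\x),\\
\big(\pi Y(t,\x)\big)(s)&=A_{k-1}(t,\x)+Y_k(t,\x)+\theta\,Y_{k+1}(t,\x).
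\end{align*}
Subtracting, we obtain \eqref{Polygon}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Cylinder}]
For $t\in[0,T]$ and $k=0,\dots,N$, let $\alpha_k(t)$ be the proportion of
$[kh,(k+1)h]$ lying to the right of $t$. Set $f_k:=\alpha_k-\alpha_{k-1}$, with
$\alpha_{-1}:=0$. As $0\le\alpha_0\le\dots\le\alpha_N=1$, the continuous
functions $f_k$ satisfy
\begin{equation}\label{Partition}
f_k\ge0,\qquad f_0+\dots+f_N=1 .
\end{equation}
From the definition of $Y$ we get
\begin{equation}\label{Ymoves}
Y(t+\delta,\x(\cdot\wedge t))=Y(t,\x),\qquad
Y_k(t,\x+z1_{[t,T]})=Y_k(t,\x)+f_k(t)z,
\end{equation}
and, integrating by parts,
$Y_k(T,\W^{t,\x})=Y_k(t,\x)+\int_t^Tf_k\,d\W$. Thus $U(t,\x)=V(t,Y(t,\x))$,
where
\[
V(t,y):=\E\Big[g\Big(y_0+\int_t^Tf_0\,d\W,\;\dots,\;
y_N+\int_t^Tf_N\,d\W\Big)\Big].
\]
The function $V$ and its partial derivatives in $y$ of order one and two are
continuous and bounded by $K$. The classical It\^o formula, applied to the
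time-reversed Wiener integrals, gives
\[
V(t,y)=g(y)+\frac12\sum_{i=1}^d\sum_{k,\ell=0}^N\int_t^T
f_k(s)f_\ell(s)\,\partial_{y_k^iy_\ell^i}V(s,y)\,ds .
\]
So $\partial_tV$ is bounded and continuous. In particular $V$ is Lipschitz, and
so is $U$, because $Y$ is Lipschitz on $\hLa$. By \eqref{Ymoves},
\[
\partial_t^HU=\partial_tV\quad(t<T),\qquad
\partial^V_{x_i}U=\sum_kf_k\,\partial_{y_k^i}V,\qquad
\partial^V_{x_ix_j}U=\sum_{k,\ell}f_kf_\ell\,\partial_{y_k^iy_\ell^j}V,
\]
with the right-hand sides evaluated at $(t,Y(t,\x))$. Hence
$U\in C^{1,2}(\hLa)$, by Remark \ref{R:Calculus}-(i), and $\cL U=0$ for $t<T$.
By \eqref{Partition} the vertical derivatives are bounded by $K$, and then the
horizontal one is bounded by $dK/2$.
\end{proof}

\section{The running minimum}\label{AppB}

\begin{proof}[Proof of Lemma \ref{L:RunningMin}]
We have $m(t,\x)=\inf_{s\in[0,T]}U(s\wedge t,\x)$, and each map
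$(t,\x)\mapsto(s\wedge t,\x)$ is $1$-Lipschitz on $\hLa$. So $m$ is Lipschitz.
Let $R:=(U-m)^3$ and fix $(t,\x)\in\hLa$.

A vertical perturbation at time $t$ does not affect
$m_-:=\inf_{s<t}U(s,\x)$, where we set $m_-:=1$ if $t=0$. Consequently
\[
R(t,\x+z1_{[t,T]})=\Big(\big(U(t,\x+z1_{[t,T]})-m_-\big)^+\Big)^3 .
\]
Since $r\mapsto(r^+)^3$ is of class $C^2$, we obtain
\[
\partial_\x^VR=3(U-m)^2\,\partial_\x^VU,\qquad
\partial_{\x\x}^VR=3(U-m)^2\,\partial_{\x\x}^VU
+6(U-m)\,\partial_\x^VU\otimes\partial_\x^VU .
\]
Now let $t<T$. If $U(t,\x)>m(t,\x)$, then
$m(t+\delta,\x(\cdot\wedge t))=m(t,\x)$ for small $\delta>0$. If
$U(t,\x)=m(t,\x)$, then $R(t+\delta,\x(\cdot\wedge t))=O(\delta^3)$, because
$U-m$ is Lipschitz. In both cases
\[
\partial_t^HR=3(U-m)^2\,\partial_t^HU .
\]
All these expressions are bounded and continuous on $\hLa$. By Remark
\ref{R:Calculus}-(i), $\Phi=1-U^3+R$ belongs to $C^{1,2}(\hLa)$ and
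$\|\Phi\|_{1,2}<\infty$. For $t<T$, using $\cL U=0$, we find
\[
\cL\Phi=-3U\,|\partial_\x^VU|^2+3(U-m)\,|\partial_\x^VU|^2
=-3m\,|\partial_\x^VU|^2\le0 .
\]
Finally, $m\le U\le1$ and $r\mapsto1-r^3+(r-m)^3$ is non-increasing on $[m,1]$.
Its values at the two endpoints give \eqref{Sandwich}.
\end{proof}

\end{document}
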